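\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CB}{\mathcal B}
\newcommand{\CF}{\mathcal F}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CT}{\mathcal T}
\newcommand{\MM}{\widetilde{\mathcal M}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline\partial}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[A direct proof of higher jet transversality]
{A direct proof of higher jet transversality for $J$-holomorphic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Oh's theorem that, for a generic tame almost complex
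structure on a symplectic $2n$-manifold, ramification of degrees at least
$n_1,\dots,n_k$ at $k$ marked points is a transverse condition of codimension
$2n\sum n_i$ on somewhere injective holomorphic curves.

The surjectivity of the universal linearization is deduced from the Fredholm
property, Taylor's formula and the countability of the non-injective points.
The proof uses no adjoint equation, distributions, unique continuation or local
existence theorem. The classical transversality theorem for somewhere injective
curves is not assumed, and is recovered as the case $k=0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Fix a $2n$-dimensional symplectic manifold $(M,\omega)$. Its smooth tame almost
complex structures form a completely metrizable space $\CJ_\omega$ in the
$C^\infty_{loc}$ topology.

Take a closed connected oriented surface $\Sigma$ of genus $g$, and a smooth
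family $\CT$ of complex structures on $\Sigma$ parametrized by Teichm\"uller
space. Thus $\dim\CT$ is $0$, $2$ or $6g-6$ according as $g=0$, $g=1$ or
$g\ge2$. For $j\in\CT$, $J\in\CJ_\omega$ and $u:\Sigma\to M$, put
$\delbar_{j,J}u=\frac12(du+J\circ du\circ j)$. The pair $(j,u)$ is
$J$-holomorphic when this vanishes.

\begin{defn}
A point $z\in\Sigma$ is an \emph{injective point} of $u$ if $du(z)$ is injective
and $u^{-1}(u(z))=\{z\}$. A map with such a point is \emph{somewhere injective}.
The \emph{ramification degree} $\deg_zu$ is the supremum of the $m\ge0$ such
that, in local charts, all derivatives of $u$ of orders $1,\dots,m$ vanish at $z$.
\end{defn}

For $\beta\in H_2(M;\Z)$, let $\MM_{g,k}(M,J;\beta)$ be the space of triples
$(j,u,\vec z)$ in which $(j,u)$ is a somewhere injective $J$-holomorphic curve in
class $\beta$ and $\vec z=(z_1,\dots,z_k)$ consists of distinct points of
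$\Sigma$. Given positive integers $\vec n=(n_1,\dots,n_k)$, write
$|\vec n|=\sum n_i$ and
\[
\MM_{g,k}(M,J;\beta;\vec n)=
\{(j,u,\vec z)\in\MM_{g,k}(M,J;\beta)\mid \deg_{z_i}u\ge n_i\text{ for all }i\}.
\]
Our aim is a simple proof of the following result \cite[Theorem 1.3]{oh}.

\begin{thm}[Oh]\label{thm:generic}
There is a countable intersection $\CJ_\omega^{ram}$ of dense open subsets of
$\CJ_\omega$ with the following property. For every $J\in\CJ_\omega^{ram}$ and
all $g,\beta,k,\vec n$, the space $\MM_{g,k}(M,J;\beta)$ is a smooth manifold of
dimension
\[
2c_1(\beta)+2n(1-g)+\dim\CT+2k,
\]
and $\MM_{g,k}(M,J;\beta;\vec n)$ is a smooth submanifold of codimension
$2n|\vec n|$.
\end{thm}

The substance of this theorem is that the Cauchy--Riemann equation and the
holomorphic jets at the marked points have a jointly surjective linearization
once $J$ is allowed to vary \cite[Theorem 4.2]{oh}. We prove this as Theorem
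\ref{thm:main}. Apart from the usual Banach manifolds of maps, we take two
textbook facts for granted. In both, $(j,u)$ is $J$-holomorphic.

\begin{enumerate}
\item[(F1)] If $u$ is somewhere injective, then all but countably many points of
$\Sigma$ are injective points \cite[Proposition 2.5.1]{ms}.
\item[(F2)] Let $p>2$ and $N\ge1$. If $u\in W^{1,p}$, then $u$ is smooth. The
linearization
\[
D_u:W^{N,p}(u^*TM)\to W^{N-1,p}(\Lambda^{0,1}\otimes u^*TM)
\]
of $\delbar_{j,J}$ is Fredholm of index $2c_1([u])+2n(1-g)$, and its kernel and
cokernel do not depend on $N$ \cite[Appendices B and C]{ms}.
\end{enumerate}

The proof in \cite{oh}, which extends that of Oh and Zhu \cite{oh-zhu} for
$1$-jets, studies a functional annihilating the image of the linearization.
Regularity and unique continuation for the adjoint equation confine this
functional to the marked points. It is then removed by means of the structure
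theorem for distributions with point support, in a Sobolev space whose order near
$z_i$ is adapted to $n_i$. A further regularity argument returns to the original
spaces. Zhu \cite{zhu} treats general jet constraints by the same scheme and an
induction on the order of the jet.

We work with the image itself. The forms that can be reached without changing the
jets make up a closed subspace $R$. Near an injective point, a variation of $J$
produces any form we like. The main observation is that the set of points near
which $R$ fails to contain all smooth forms has no isolated point. This comes
down to the identity
\[
\del_{\bar z}\big(z^a\bar z^{b+1}\big)=(b+1)\,z^a\bar z^b,
\]
in which $z^a\bar z^{b+1}$ has zero holomorphic jet. By (F1) the exceptional set
is countable. It is also compact, so it is empty. This argument occupies
Subsection \ref{subsec:proof} and Section \ref{sec:removal}. It treats all marked
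points and all orders at once in a single Sobolev space, and no differential
equation has to be solved, even locally. The other sections supply the
definitions and the routine passage to generic $J$.

Related transversality theorems are due to Barraud \cite{barraud} and Shevchishin
\cite{shev} for prescribed singularities, to Cieliebak and Mohnke
\cite[Section 6]{cm} for tangencies, to Zehmisch \cite{zehmisch} for general jet
relations, and to Wendl \cite[Appendix A]{wendl} for prescribed orders of critical
points. Some of these allow the perturbation of $J$ to be confined to a given open
set. That refinement is not part of Oh's theorem, and our argument does not give it.

Several of our ingredients come from earlier work. The variation of $J$ at
injective points is classical, and it is used in \cite[Section 3.4]{ms}, together
with local solutions of $D_u\xi=0$, to treat $0$-jets. Variations with vanishing
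jets at the marked points occur in \cite{cm}, and cut-off polynomials serve as test
sections in \cite{oh,zhu}. Solvability of an elliptic equation on the level of
Taylor polynomials is well known; see \cite[Proposition 1.5.16]{dw}. The cut-off
estimate in Section \ref{sec:removal} is the elementary one that underlies the
structure theorem mentioned above \cite[Section 2.3]{hormander}. The exhaustion in
Subsection \ref{subsec:generic} is a variant of Taubes' argument
\cite[Section 3.2]{ms}. Our contribution is to replace the analysis of the
cokernel by the removal of isolated points.

\section{Holomorphic jets in adapted coordinates}\label{sec:jet}

We recall the holomorphic jets of \cite{oh}. To give higher derivatives a meaning,
fix a connection on $TM$, and a $j$-linear connection on $T\Sigma$ that depends
smoothly on $j$, for instance $\nabla^0-\frac12j(\nabla^0j)$ with $\nabla^0$ fixed.
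For any sufficiently differentiable $u$, the derivative $\nabla^{\ell-1}du(z_0)$ is
a real $\ell$-linear map from $T_{z_0}\Sigma$ to $T_{u(z_0)}M$. Let $\sigma^\ell$ be
its component that is $(j,J)$-linear in every argument. It lies in a space of real
dimension $2n$. The \emph{holomorphic $m$-jet} is
\[
j^m_{hol}u(z_0)=(\sigma^1,\dots,\sigma^m).
\]

By \emph{adapted coordinates} at $z_0$ we mean a holomorphic coordinate $z=s+it$
centered at $z_0$, together with a $\C^n$-valued chart of $M$ centered at $u(z_0)$
in which $J(0)=i$. Evaluate $\sigma^\ell$ on $(\del_s,\dots,\del_s)$. Since
$\nabla_{\del_z}\del_z$ is a multiple of $\del_z$, the result has the form
\begin{equation}\label{eq:sigma}
\sigma^\ell=\del_z^\ell u(0)+\sum_{1\le r<\ell}c_{\ell r}\,\del_z^ru(0)+Q_\ell .
\end{equation}
The constants $c_{\ell r}$ come from the connection on $T\Sigma$. The term $Q_\ell$
comes from the connection on $TM$, and each of its summands has at least two factors
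that are derivatives of $u$ of orders between $1$ and $\ell-1$.

\begin{lem}\label{lem:jet}
Let $(j,u)$ be $J$-holomorphic.
\begin{enumerate}
\item $j^m_{hol}u(z_0)=0$ if and only if $\deg_{z_0}u\ge m$.
\item In that case, the derivative of $j^m_{hol}u(z_0)$ under a variation $(B,\xi)$
of $(J,u)$ is obtained from $(\del_z\xi(0),\dots,\del_z^m\xi(0))$ by an invertible
linear map.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $\deg_{z_0}u\ge\ell-1$, so that $u=P+O(|z|^{\ell+1})$ with $P$ homogeneous
of degree $\ell$. The terms of degree $\ell-1$ in $\del_su+J(u)\del_tu=0$ give
$\del_{\bar z}P=0$. Hence $P=z^\ell v$ for some $v\in\C^n$, and
$\sigma^\ell=\ell!\,v$. Now (1) follows by induction on $\ell$.

For (2), the tensors $\nabla^{\ell-1}du(z_0)$ with $\ell\le m$ vanish, so the
variation of the projection onto the $(j,J)$-linear part contributes nothing.
Neither does $Q_\ell$, whose summands have two vanishing factors. The rest of
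\eqref{eq:sigma} is triangular with ones on the diagonal.
\end{proof}

\section{Fredholm setting}\label{sec:fredholm}

Fix $g$, $\beta$, $k\ge0$ and $\vec n$. Let $m=\max n_i$, with $m=0$ if $k=0$, and
choose any $p>2$ and $N\ge m+2$. Denote by $\CF_k$ the set of triples
$(j,u,\vec z)$ with $j\in\CT$, with $u\in W^{N,p}(\Sigma,M)$ somewhere injective
and in class $\beta$, and with $z_1,\dots,z_k$ distinct. An injective point survives
$C^1$-small changes of $u$. Thus $\CF_k$ is open in the separable metrizable Banach
manifold $\CT\times W^{N,p}(\Sigma,M)\times\Sigma^k$. Put
\[
\Upsilon(J,j,u,\vec z)=
\big(\delbar_{j,J}u;\ j^{n_1}_{hol}u(z_1),\dots,j^{n_k}_{hol}u(z_k)\big).
\]
This is a section of a bundle over $\CJ_\omega\times\CF_k$ with fiber
$W^{N-1,p}(\Lambda^{0,1}\otimes u^*TM)\oplus\C^{n|\vec n|}$. By Lemma
\ref{lem:jet}(1), the zero set of $\Upsilon(J,\cdot)$ is
$\MM_{g,k}(M,J;\beta;\vec n)$.

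When $J$ ranges over a smooth finite-dimensional family, the first component of
$\Upsilon$ is smooth. The jets are of class $C^{N-1-m}$, hence $C^1$, because
$W^{N,p}\subset C^{N-1}$. The section and its first derivative also depend
continuously on $J\in\CJ_\omega$. We call a zero \emph{transverse} if the
linearization there is onto.

\begin{lem}\label{lem:smooth}
Restrict $J$ to a smooth finite-dimensional family, possibly a point. Near a
transverse zero of $\Upsilon$, the set $X=\{\delbar_{j,J}u=0\}$ is a
finite-dimensional smooth manifold, and $\Upsilon^{-1}(0)$ is a smooth submanifold
of $X$ of codimension $2n|\vec n|$.
\end{lem}

\begin{proof}
The implicit function theorem applies to $X$. By (F2), raising $N$ changes neither
the solutions nor the kernel and cokernel of the linearization, so it yields the
same smooth manifold. The jets are therefore $C^\infty$ on $X$, and by hypothesis
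they vanish transversally.
\end{proof}

Let $\CB_J$ be the space of smooth compactly supported endomorphisms $B$ of $TM$
with $BJ=-JB$. For small $B$ in a finite-dimensional subspace of $\CB_J$, the
structures $J_B=J\exp(-JB)$ form a smooth family in $\CJ_\omega$, with
$\frac{d}{dt}J_{tB}|_{t=0}=B$.

At a zero of $\Upsilon$, fix adapted coordinates at each $z_i$ and vary only $J$
and $u$. By Lemma \ref{lem:jet}(2), the linearization of $\Upsilon$ is then, up to
an automorphism of $\C^{n|\vec n|}$, the real linear operator
\begin{equation}\label{eq:Lambda}
\begin{gathered}
\Lambda:\CB_J\oplus W^{N,p}(u^*TM)\to
W^{N-1,p}(\Lambda^{0,1}\otimes u^*TM)\oplus\C^{n|\vec n|},\\
\Lambda(B,\xi)=\big(D_u\xi+\tfrac12B\circ du\circ j,\ \tau(\xi)\big),
\qquad
\tau(\xi)=\big(\del_z^\ell\xi(z_i)\big)_{1\le i\le k,\ 1\le\ell\le n_i}.
\end{gathered}
\end{equation}

In adapted coordinates at any point, we identify a $(0,1)$-form $\gamma$ with the
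$\C^n$-valued function $\gamma(\del_s)$. Since $J(u(z))=i+O(|z|)$, we have
\begin{equation}\label{eq:local}
\begin{split}
D_u\xi&=\tfrac12\big(\del_s\xi+J(u)\del_t\xi+(dJ(u)\xi)\,\del_tu\big)\\
&=\del_{\bar z}\xi+O\big(|z|\,|d\xi|+|\xi|\big).
\end{split}
\end{equation}

\section{Transversality of the higher jet evaluation}\label{sec:trans}

\subsection{Statement}

\begin{thm}\label{thm:main}
At every zero of $\Upsilon$ in $\CJ_\omega\times\CF_k$, the operator $\Lambda$ is
onto. In particular, the linearization of $\Upsilon$ is onto.
\end{thm}

\subsection{Proof}\label{subsec:proof}

Since $D_u$ is Fredholm and $\tau$ has a finite-dimensional target,
$\Lambda(0,\cdot)$ is Fredholm. So $\im\Lambda$ contains a closed subspace of finite
codimension, and is itself closed. It follows that
\[
R=\{\gamma\mid(\gamma,0)\in\im\Lambda\}
\]
is a closed subspace of $W^{N-1,p}(\Lambda^{0,1}\otimes u^*TM)$. The map $\tau$ is
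onto, as one sees by cutting off a polynomial in $z$ near each $z_i$. It therefore
suffices to show that $R$ contains every smooth form.

Call an open set $U\subset\Sigma$ \emph{good} if $R$ contains all smooth forms with
compact support in $U$. By a partition of unity, the union $G$ of all good sets is
good. We must show that $G=\Sigma$.

First, \emph{every injective point $z_0$ lies in $G$}. As $\Sigma$ is compact,
$u(z_0)$ has an open neighborhood $O$ such that $u$ embeds $U=u^{-1}(O)$ as a closed
submanifold of $O$. Let $\gamma$ be smooth with compact support in $U$. Along $u(U)$,
define $B$ by $B\circ du\circ j=2\gamma$ on the tangent bundle of $u(U)$ and by zero
on a complex complement. This $B$ is antilinear, because $du\circ j$ is complex
linear and $\gamma$ is antilinear. Extend it to an element of $\CB_J$ supported in
$O$. Then $\Lambda(B,0)=(\gamma,0)$, so $U$ is good.

The second point is the following lemma, proved in Section \ref{sec:removal}.

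\begin{lem}\label{lem:removal}
The set $\Sigma\setminus G$ has no isolated point.
\end{lem}

Now $\Sigma\setminus G$ is compact, and it is countable by (F1). By Baire's theorem,
a nonempty countable compact metric space has an isolated point. Hence $G=\Sigma$,
which proves Theorem \ref{thm:main}. \qed

\begin{rem}
If $B$ is restricted to a $C^\infty_{loc}$-dense space of variations, the image of
$\Lambda$ is still closed and dense, so $\Lambda$ is still onto. Over a Banach
manifold of almost complex structures with such tangent spaces, for example Floer's
\cite{floer}, the implicit function theorem then makes $\Upsilon^{-1}(0)$ a
submanifold of codimension $2n|\vec n|$ in the universal moduli space. This is the
last assertion of \cite[Theorem 4.2]{oh}. We shall not need it.
\end{rem}

\begin{rem}
Everything holds equally for compatible $J$. In a unitary frame the admissible
variations are then $Bw=S\bar w$ with $S$ a complex symmetric matrix. For $w\ne0$
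the map $S\mapsto S\bar w$ is onto, so $B\circ du\circ j=2\gamma$ can again be solved
smoothly along $u(U)$.
\end{rem}

\subsection{Generic $J$: Proof of Theorem \ref{thm:generic}}\label{subsec:generic}

For a compact set $K\subset\CF_k$, let $\CJ_K$ consist of those $J$ for which every
zero of $\Upsilon(J,\cdot)$ in $K$ is transverse. Surjectivity is an open condition
and $K$ is compact, so $\CJ_K$ is open.

To see that it is dense, fix $J\in\CJ_\omega$. At each zero of $\Upsilon(J,\cdot)$,
Theorem \ref{thm:main} provides finitely many $B\in\CB_J$ whose images span the
finite-dimensional cokernel, and the same $B$ serve at nearby zeros. The zeros in $K$
form a compact set, so one finite-dimensional subspace $V\subset\CB_J$ serves for all
of them. Hence there are open sets $V'\ni0$ in $V$ and $W\supset K$ in $\CF_k$ such
that all zeros of $(B,x)\mapsto\Upsilon(J_B,x)$ in $V'\times W$ are transverse. By
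Lemma \ref{lem:smooth} they form a finite-dimensional smooth manifold. If $B$ is a
regular value of its projection to $V'$, then $J_B\in\CJ_K$. By Sard's theorem there
are such $B$ arbitrarily close to $0$.

Embed $M$ properly in a Euclidean space. By the Arzel\`a--Ascoli theorem, sets of
maps bounded in $C^{N+1}$ are relatively compact in $W^{N,p}(\Sigma,M)$. Moreover
$\CT$ is $\sigma$-compact, and the open set $\CF_k$ is a countable union of closed
sets. So countably many compact sets $K\subset\CF_k$ cover all elements of $\CF_k$
with $u$ smooth, and hence all zeros for all $J$.

Let $\CJ_\omega^{ram}$ be the intersection of the $\CJ_K$ over these $K$ and over the
countably many $(g,\beta,k,\vec n)$. For $J\in\CJ_\omega^{ram}$, every zero of every
$\Upsilon(J,\cdot)$ is transverse. The case $k=0$ and the index in (F2) give the
statement about $\MM_{g,k}(M,J;\beta)$, which is open in
$\MM_{g,0}(M,J;\beta)\times\Sigma^k$. Lemma \ref{lem:smooth} gives the statement
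about $\MM_{g,k}(M,J;\beta;\vec n)$. \qed

\section{Removal of isolated points: Proof of Lemma \ref{lem:removal}}
\label{sec:removal}

Suppose that a punctured neighborhood of $z_0$ lies in $G$. We show that $z_0\in G$.
Take adapted coordinates at $z_0$, using those already chosen if $z_0$ is a marked
point. Let $U$ be a small coordinate disc about $z_0$ such that $U\setminus\{z_0\}$
lies in $G$ and contains no marked point. Fix $\chi\in C_c^\infty(U)$ equal to $1$
near $z_0$. For $d\ge0$ put
\[
I_d=\{\gamma\in C_c^\infty(U,\C^n)\mid\gamma=O(|z|^d)\},
\]
regarded as a space of $(0,1)$-forms. We prove $I_d\subset R$ by descending induction,
starting from $d=N$.

Let $\gamma\in I_N$ and $\chi_\epsilon(z)=\chi(z/\epsilon)$. The form
$(1-\chi_\epsilon)\gamma$ has compact support in $G$, so it belongs to $R$. By the
Leibniz rule, the derivatives of $\chi_\epsilon\gamma$ of order $r\le N-1$ are
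$O(\epsilon^{N-r})$. Thus $(1-\chi_\epsilon)\gamma\to\gamma$ in $W^{N-1,p}$ as
$\epsilon\to0$. Since $R$ is closed, $\gamma\in R$.

Now assume $I_{d+1}\subset R$. By Taylor's formula, $I_d$ is spanned modulo $I_{d+1}$
by the forms $\chi z^a\bar z^bv$ with $a+b=d$ and $v\in\C^n$. Given one of these, set
\[
\xi=\frac1{b+1}\,\chi\,z^a\bar z^{b+1}v .
\]
Because of the factor $\bar z$, every $\del_z^\ell\xi$ vanishes at $z_0$. Also $\xi$
vanishes near each marked point other than $z_0$. Hence $\tau(\xi)=0$, and so
$D_u\xi\in R$. On the other hand, \eqref{eq:local} gives
\[
D_u\xi-\chi z^a\bar z^bv\in I_{d+1}\subset R .
\]
Therefore $\chi z^a\bar z^bv\in R$, and $I_d\subset R$.

The case $d=0$ says that $U$ is good, so $z_0\in G$. \qed

\section{Adjacent strata and finiteness of profiles}\label{sec:strata}

We close with the dimension counts for which the theorem is used in
\cite[Section 6]{oh}. Write $\MM(\vec n)$ for $\MM_{g,k}(M,J;\beta;\vec n)$, and
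$\vec e_i$ for the $i$-th unit vector.

\begin{cor}
Let $J\in\CJ_\omega^{ram}$.
\begin{enumerate}
\item $\MM(\vec n+\vec e_i)$ is a smooth submanifold of $\MM(\vec n)$ of codimension
$2n$.
\item The dimension of $\MM(\vec n,1)$ is $2(n-1)$ less than that of $\MM(\vec n)$.
The map $\MM(\vec n,1)\to\MM(\vec n)$ that forgets $z_{k+1}$ is smooth, and it is an
immersion wherever $\deg_{z_{k+1}}u=1$.
\item If $\MM(\vec n)$ is nonempty, then
\[
\sum_{i=1}^k(n\,n_i-1)\le c_1(\beta)+(n-3)(1-g).
\]
So for $n\ge2$ and fixed $g,\beta$, only finitely many profiles $(k;\vec n)$ occur.
\end{enumerate}
\end{cor}

\begin{proof}
The spaces in (1) are nested submanifolds of $\MM_{g,k}(M,J;\beta)$. The dimensions
in (1) and (2) are given by Theorem \ref{thm:generic}. The forgetful map is the
restriction of a projection, and a tangent vector in the kernel of its differential
moves only $z_{k+1}$. If $u=z^2v+O(|z|^3)$ at that point with $v\neq0$, such a motion
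preserves $du(z_{k+1})=0$ to first order only if it is zero. This proves (2).

The group $\Aut(\Sigma,j)$ acts freely on the elements of $\MM(\vec n)$ with a given
$j$, because injective points are dense. So a nonempty $\MM(\vec n)$ has dimension at
least $\dim\Aut(\Sigma,j)=\dim\CT-(6g-6)$. This is the inequality in (3).
\end{proof}

\begin{rem}
In \cite[Theorem 1.4]{oh} the forgetful map is described as an embedding. We assert
only the local statement (2), since a curve with two unmarked ramification points has
two preimages.
\end{rem}

\end{document}
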